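\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\nin}{\par\noindent}
\newcommand{\bs}{\par\bigskip}
\newcommand{\ms}{\par\medskip}
\newcommand{\sk}{\par\smallskip}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\C}{{\mathbf C}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\HH}{{\mathbf H}}
\newcommand{\KK}{{\mathbf K}}
\newcommand{\VV}{{\mathbf V}}
\newcommand{\WW}{{\mathbf W}}
\newcommand{\e}{{\mathbf e}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Dc}{{\mathcal D}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Kc}{{\mathcal K}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Nc}{{\mathcal N}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\Vc}{{\mathcal V}}
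\newcommand{\St}{\widetilde{S}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\DR}{{\rm DR}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\MHM}{{\rm MHM}}
\newcommand{\into}{\hookrightarrow}
\begin{document}
\title[Hirzebruch-Milnor classes by a one-variable calculation]{Hirzebruch-Milnor classes and Steenbrink spectra\\ by a one-variable calculation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a simple proof of the formula of Maxim, Saito and Sch\"urmann relating the Hirzebruch-Milnor classes of certain projective hypersurfaces to Steenbrink spectra. The known proof rests on the filtered logarithmic comparison theorem for admissible variations of mixed Hodge structure. We replace that theorem by a calculation for the map $z\mapsto z^N$ of the complex line, using only formal properties of mixed Hodge modules.
\end{abstract}
\maketitle

\centerline{\bf Introduction}
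\bs\nin
The characteristic class $T_y^*$ of Hirzebruch \cite{Hi} interpolates between the Chern, Todd and $L$-classes of a complex manifold. A singular hypersurface carries two classes of this kind. One was defined by Brasselet, Sch\"urmann and Yokura \cite{BSY}, and comes from a transformation $T_{y*}$ on mixed Hodge modules, see (1.1). The other is built from the virtual tangent bundle. Their difference is localized on the singular locus, and is called the {\it Hirzebruch-Milnor class}. It was described by vanishing cycles in \cite{CMSS} for hypersurfaces with a global equation, and in \cite{MSS1} for projective complete intersections. Maxim, Saito and Sch\"urmann \cite{MSS2} then expressed the resulting classes through Steenbrink spectra, under two conditions on the vanishing cycles. Our purpose is to simplify the proof of this last theorem.
\sk
Let $Y$ be a smooth complex projective variety of dimension $n$, and $L$ a very ample line bundle on it. Let $X$ be the hypersurface, possibly non-reduced, defined by a section $s$ of $L^{\otimes m}$, and $\Si$ its singular locus. Choose a general section $s'$ of $L$ with zero locus $X'$, and put
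$$f:=s/s'^{\,m}:Y\setminus X'\to\C,\qquad i:\Si\setminus X'\into\Si.$$
The vanishing cycles $\varphi_f\Q_{h,Y\setminus X'}$ form a complex of mixed Hodge modules on $\Si\setminus X'$, and the class to be calculated is
$$T_{y*}\bigl(i_!\,\varphi_f\Q_{h,Y\setminus X'}\bigr).$$
For $m=1$ this is the Hirzebruch-Milnor class of $X$. For $m>1$ there are further terms, governed by the vanishing cycles on successive hyperplane sections of $Y$, see \cite{MSS2}. Everything below applies to those sections as well.
\sk
Fix an algebraic stratification $\Sc$ of $\Si\setminus X'$ with smooth connected strata $S$, such that the sheaves $\Hc^k_S:=\Hc^k\varphi_f\C_{Y\setminus X'}|_S$ are local systems. Each of them comes from an admissible variation of mixed Hodge structure $\HH^k_S$. It splits into the eigenspaces $\Hc^k_{S,\la}$ of the semisimple part $T_s$ of the Milnor monodromy. We write $n_{f,S,\al}$ for the multiplicity of $\al\in\Q$ in the spectrum of $f$ at a point of $S$, see (1.4). For each $S$ choose any {\it good compactification}. This is an open embedding $j_S:S\into\St$ in a smooth projective variety, such that $D_{\St}:=\St\setminus S$ is a simple normal crossing divisor and $S\into\Si$ extends to a morphism $\pi_{\St}:\St\to\Si$. Put $\e(\al):=\exp(2\pi\sqrt{-1}\,\al)$.
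\ms\nin
{\bf Theorem~1} (\cite[Theorem~1]{MSS2}). {\it Suppose that the following hold for every $S\in\Sc$.
\sk\nin
$(a)$ The variations $\HH^k_S$ are locally constant.
\sk\nin
$(b)$ For each $\la$ there is a local system $L_{S,\la}$ of rank $1$ such that all the $\Hc^k_{S,\la}$ are direct sums of copies of $L_{S,\la}$.
\sk\nin
Denote by $\Lc_{\St,\la}$ the Deligne extension of $L_{S,\la}$ to $\St$ with residues in $(0,1]$. Then, in the rational Chow groups of $\Si$ and in its rational Borel-Moore homology,}
$$\aligned&T_{y*}\bigl(i_!\,\varphi_f\Q_{h,Y\setminus X'}\bigr)\\
&=\sum_{S,\al,q}(-1)^{q+n-1}n_{f,S,\al}\,(\pi_{\St})_*td_{(1+y)*}\bigl[\Lc_{\St,\e(-\al)}\otimes\Omega^q_{\St}(\log D_{\St})\bigr](-y)^{\lfloor n-\al\rfloor+q}.\endaligned
\leqno(0.1)$$
\sk
The difficulty lies in passing from an extension by zero to logarithmic forms. In \cite[2.3]{MSS2} this step is quoted from \cite[Sect.~5]{MSS1}, and it is the $K$-theoretic form of Saito's logarithmic comparison theorem \cite[3.11]{Sa2}. That route starts by extending the Hodge bundles across the boundary. One then describes the Hodge filtration of the open direct image, proves that it is compatible with the $V$-filtrations along all the boundary components simultaneously, and compares two filtered de Rham complexes. Later work on the comparison theorem \cite{We} and on the Hodge filtration of open direct images \cite{DY} also uses $V$-filtrations in several variables. These results are much more general than Theorem~1 requires. We use none of them, and prove the following special case directly.
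\ms\nin
{\bf Proposition~1.} {\it Let $j:U\into Z$ be the complement of a simple normal crossing divisor $D$ in a smooth projective variety. Let $\VV$ be a locally constant variation on $U$ as in $(1.3)$, whose local monodromies around $D$ have finite order. Let $V$ be its complex local system, and $\Vc^p$ the Deligne extension of $\Gr_F^pV$ with eigenvalues of residues in $(0,1]$. Then}
$$\Hc^q\Gr_F^{p+q}\DR(j_!\VV)\cong\Vc^p\otimes\Omega_Z^q(\log D)\qquad(p,q\in\Z).
\leqno(0.2)$$
\sk
The point is to state (0.2) for sheaves, and not for their classes. It then becomes a local assertion, which passes to direct summands and to external products. Near a point of $D$, the variation $\VV$ is just a mixed Hodge structure with an action of a finite group $(\Z/N)^r$. By averaging, it is enough to treat the regular representation, and this is an external product. We are left with the covering $t=z^N$ of the line. There the ideal $(z)$ has the basis $z,z^2,\dots,z^N$ over $\C[t]$, with residues $1/N,2/N,\dots,1$. This accounts for the interval $(0,1]$ in Theorem~1.
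\sk
Both devices are classical. Reduction to a product of discs is a familiar way to prove the unfiltered logarithmic comparison theorem, for which see \cite{De}. The description of Deligne extensions by cyclic coverings is taken from Esnault and Viehweg \cite[Sect.~3]{EV}. The summation over strata and the conversion of Hodge numbers into spectral multiplicities are as in \cite{MSS1}, \cite{MSS2}, and we repeat them in full. Our contribution is the observation that the two devices determine the left side of (0.2) by functoriality, with no description of the filtered $\Dc$-module underlying $j_!\VV$. The construction of mixed Hodge modules and their functors is needed to state Theorem~1, and we take it for granted, as the earlier proof does.
\ms
Section~1 fixes the notation and lists the standard facts which we use. Section~2 contains the proofs of Proposition~1 and Theorem~1.

\bs\bs
\vbox{\centerline{\bf 1. Preliminaries}
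\bs\nin
This section collects the definitions and the general properties of mixed Hodge modules needed later.}
\ms\nin
{\bf 1.1.~Hirzebruch classes.} For a complex algebraic variety $Z$, the graded pieces of the filtered de Rham complex define triangulated functors
$$\Gr_F^p\DR:D^b\MHM(Z)\to D^b_{\rm coh}(\Oc_Z),$$
see \cite{Sa1}, \cite{Sa2}. Following \cite{BSY}, \cite{Sch}, put
$$\aligned\DR_y[\M]&:=\sum_{p,q}(-1)^q\bigl[\Hc^q\Gr_F^p\DR(\M)\bigr](-y)^p\in K_0(Z)[y,y^{-1}],\\
T_{y*}(\M)&:=td_{(1+y)*}\DR_y[\M].\endaligned
\leqno(1.1.1)$$
Here $K_0(Z)$ is the Grothendieck group of coherent sheaves. The map $td_{(1+y)*}$ is the Todd transformation of \cite{BFM}, with its component in $\CH_k(Z)_{\Q}$ or $H^{\rm BM}_{2k}(Z,\Q)$ multiplied by $(1+y)^{-k}$. It commutes with proper direct images.
\ms\nin
{\bf 1.2.~Formal properties of mixed Hodge modules.} The categories $D^b\MHM(Z)$ have functors $g^*$, $g_*$, $g_!$, $\boxtimes$ lifting those on constructible complexes, with $g_!=g_*$ for proper $g$. A morphism is an isomorphism if it is so on the underlying complexes. See \cite[Sect.~4]{Sa2}. We use the following four properties.
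\sk\nin
(P1) {\it Localization.} If $j$ is an open embedding and $\iota$ is the embedding of the complement, there is a distinguished triangle $j_!j^*\M\to\M\to\iota_*\iota^*\M\to$, see \cite[4.4]{Sa2}.
\sk\nin
(P2) {\it Direct images.} For a projective morphism $g$ there is a natural isomorphism
$$\Gr_F^p\DR(g_*\M)=\R g_*\Gr_F^p\DR(\M),$$
see \cite[2.3.7]{Sa1} and \cite[Sect.~5]{Sch}. It is local on the target, and is the evident identification where $g$ is an unramified covering. In particular $\DR_y$ commutes with $g_*$.
\sk\nin
(P3) {\it External products.} On smooth varieties, the filtered $\Dc$-module of $\M_1\boxtimes\M_2$ is by definition the external product of the two filtered $\Dc$-modules. Hence
$$\Gr_F^p\DR(\M_1\boxtimes\M_2)=\bigoplus_{a+b=p}\Gr_F^a\DR(\M_1)\boxtimes\Gr_F^b\DR(\M_2).$$
Extension by zero commutes with $\boxtimes$, since the morphism given by adjunction is an isomorphism on the underlying complexes.
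\sk\nin
(P4) {\it Extension by zero is local in the classical topology.} For $a=1,2$, let $j_a:U_a\into Z_a$ be the complement of any divisor in a smooth variety, and let $\M_a\in\MHM(U_a)$. Suppose that a complex manifold $\Delta$ is open in both $Z_a$, and that $\Delta\cap U_1=\Delta\cap U_2$. Then an isomorphism between the restrictions of $\M_1$ and $\M_2$ to this subset extends to an isomorphism over $\Delta$ between the analytic filtered $\Dc$-modules of $(j_1)_!\M_1$ and $(j_2)_!\M_2$. This is the uniqueness statement by which $j_!$ is defined on complex manifolds, see \cite[2.8 and 2.11]{Sa2} and also \cite[2.3--2.4]{Sa3}.
\ms\nin
{\bf 1.3.~Locally constant variations.} By a {\it variation} on a smooth variety $U$ we mean an object $\VV$ of $D^b\MHM(U)$ whose underlying complex is a local system in degree $0$. Such an object is an admissible variation of mixed Hodge structure, and morphisms between them are the morphisms of variations of mixed Hodge structure. In particular, the local monodromies at infinity are quasi-unipotent. If $V$ is the complex local system of $\VV$, then $\DR(\VV)$ is the complex $V\otimes_{\C}\Omega_U^{\bullet}$, and its subcomplex $F^p$ has the term $F^{p-q}(V\otimes_{\C}\Oc_U)\otimes\Omega_U^q$ in degree $q$.
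\sk
The variation is {\it locally constant} if $F$ comes from a filtration of $V$ by local subsystems. On a connected classical open set it then amounts to a mixed Hodge structure, on which the fundamental group acts by automorphisms. Since the connection preserves $F$, the differential of $\Gr_F\DR(\VV)$ vanishes. So in the classical topology
$$\Hc^q\Gr_F^{p+q}\DR(\VV)=\Gr_F^pV\otimes_{\C}\Omega_U^q.
\leqno(1.3.1)$$
\sk
Suppose that $U=Z\setminus D$, with $Z$ smooth and $D$ a simple normal crossing divisor. Let $E$ be a local system on $U$ with quasi-unipotent local monodromies. Its {\it Deligne extension} will always mean the unique locally free extension of $E\otimes_{\C}\Oc_U$ on which the connection has logarithmic poles and the eigenvalues of the residues lie in $(0,1]$, see \cite[II.5.4]{De}. It is functorial in $E$. By uniqueness it commutes with direct sums and external products.
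\ms\nin
{\bf 1.4.~Spectrum.} The fiber of $\HH_S^k$ at $x\in S$ is the $k$-th reduced cohomology group of the Milnor fiber of $f$ at $x$, with its mixed Hodge structure. The operator $T_s$ is an automorphism of $\HH^k_S$ of finite order. The numbers
$$h^{k,p}_{S,\la}:=\dim\Gr_F^p(\Hc^k_{S,\la})_x$$
do not depend on $x$. The spectrum \cite{St} of $f$ at $x$ is $\sum_{\al}n_{f,S,\al}\,t^{\al}$, where
$$n_{f,S,\al}:=\sum_k(-1)^{k-n+1}h^{k,p}_{S,\la}\quad\hbox{for}\quad(p,\la)=\bigl(\lfloor n-\al\rfloor,\e(-\al)\bigr).
\leqno(1.4.1)$$
The map $\al\mapsto(p,\la)$ is a bijection from $\Q$ to the set of pairs formed by an integer and a root of unity.

\bs\bs
\vbox{\centerline{\bf 2. Proofs of the main assertions}
\bs\nin
We first prove Proposition~1 by reduction to one variable, and then deduce Theorem~1.}
\ms\nin
{\bf 2.1.~Logarithmic variations.} Let $j:U\into Z$ be the complement of a simple normal crossing divisor $D$ in a smooth variety, not necessarily compact. For a locally constant variation $\VV$ on $U$, consider the two sides of (0.2) as coherent {\it analytic} sheaves on $Z$:
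$$\Ac^{p,q}(\VV):=\Hc^q\Gr_F^{p+q}\DR(j_!\VV),\qquad\Bc^{p,q}(\VV):=\Vc^p\otimes\Omega^q_Z(\log D).$$
They are identified over $U$ by (1.3.1). We call $\VV$ {\it logarithmic} if this identification extends to an isomorphism $\Ac^{p,q}(\VV)\to\Bc^{p,q}(\VV)$ over $Z$ for all $p,q$. This is automatic if $D$ is empty.
\sk
Since $\Bc^{p,q}(\VV)$ is locally free, a morphism into it is determined by its restriction to $U$. So local extensions of the identification glue, and an extension commutes with every endomorphism of $\VV$, in particular with idempotents. This shows:
\sk\nin
(i) {\it Being logarithmic can be checked locally on $Z$ in the classical topology.}
\sk\nin
(ii) {\it A direct summand of a logarithmic variation is logarithmic.}
\sk
Now take two such variations $\VV_a$ on $Z_a\setminus D_a$, and give $Z_1\times Z_2$ the divisor $(D_1\times Z_2)\cup(Z_1\times D_2)$. We have isomorphisms of bigraded sheaves
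$$\Ac(\VV_1\boxtimes\VV_2)=\Ac(\VV_1)\boxtimes\Ac(\VV_2),\qquad\Bc(\VV_1\boxtimes\VV_2)=\Bc(\VV_1)\boxtimes\Bc(\VV_2).$$
The first follows from (P3) and the exactness of $\boxtimes$ on coherent sheaves. The second holds because Deligne extensions and logarithmic forms commute with external products. Away from the divisor both are given by the exterior product of forms, so they agree there. Hence:
\sk\nin
(iii) {\it An external product of logarithmic variations is logarithmic.}
\ms\nin
{\bf Lemma~2.2.} {\it Let $\kappa:\C\to\C$ be given by $t=z^N$. Let $\KK$ be the direct image of $\Q_{h,\C^*}$ under $\kappa|_{\C^*}$, that is, the variation of type $(0,0)$ on $\C^*$ given by the regular representation of $\Z/N$. Then $\KK$ is logarithmic for $j:\C^*\into\C$.}
\ms\nin
{\it Proof.} Let $\Nc$ be the extension by zero of $\Q_{h,\PP^1\setminus\{0\}}$ to $\PP^1$. Apply $\Gr_F^p\DR$ to the triangle
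$$\Nc\to\Q_{h,\PP^1}\to\Q_{h,\{0\}}\to$$
of (P1). The middle term gives $\Omega^p_{\PP^1}[-p]$. The last one gives the skyscraper sheaf $\C_0$ if $p=0$, and zero otherwise. Thus $\Gr_F^p\DR(\Nc)=\Omega^p_{\PP^1}[-p]$ for $p\ne0$, while $\Gr_F^0\DR(\Nc)$ is a complex $u:\Oc_{\PP^1}\to\C_0$ in degrees $0,1$. By (P2) for the map to a point, the $0$-th hypercohomology of this complex is
$$\Gr_F^0H^0_c(\PP^1\setminus\{0\},\C)=0.$$
So $u(1)\ne0$. Hence $u$ is surjective, and its kernel is the ideal of the origin. Restricting to $\C$, we find that the only nonzero graded pieces are
$$\Gr_F^0\DR(j_!\Q_{h,\C^*})=z\Oc_{\C},\qquad\Gr_F^1\DR(j_!\Q_{h,\C^*})=z\Oc_{\C}\,\frac{dz}{z}\,[-1].
\leqno(2.2.1)$$
\sk
The map $\kappa$ is finite, so $j_!\KK=\kappa_*j_!\Q_{h,\C^*}$. Put $\Kc:=\kappa_*(z\Oc_{\C})$. Since $dt/t=N\,dz/z$, we get from (P2) and (2.2.1)
$$\Ac^{0,0}(\KK)=\Kc,\qquad\Ac^{0,1}(\KK)=\Kc\,\frac{dt}{t},$$
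compatibly with (1.3.1) over $\C^*$, and the other $\Ac^{p,q}(\KK)$ vanish. The sheaf $\Kc$ is free with basis $z,\dots,z^N$, and
$$\nabla z^a=\frac aN\,z^a\,\frac{dt}t\qquad(1\le a\le N).$$
Therefore $\Kc$ is the Deligne extension of the local system of $\KK$, and the lemma follows.
\ms\nin
{\bf 2.3.~Proof of Proposition~1.} By GAGA it suffices to show that $\VV$ is logarithmic. By (2.1)(i) we may check this on a small coordinate polydisc $\Delta\subset Z$ on which $D=\{t_1\cdots t_r=0\}$. We also view $\Delta$ as an open subset of $\C^d$, where $d=\dim Z$. Then $\Delta\setminus D$ has the same fundamental group $\Z^r$ as $U':=(\C^*)^r\times\C^{d-r}$.
\sk
The restriction of $\VV$ to $\Delta\setminus D$ is a mixed Hodge structure $H$ with an action of $\Z^r$. By hypothesis this action factors through $G:=(\Z/N)^r$ for some $N$. Let $H_{\C^{d-r}}$ be the constant variation with fiber $H$, and put
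$$\WW:=\KK^{\boxtimes r}\boxtimes H_{\C^{d-r}}.$$
This variation is logarithmic for $U'\subset\C^d$, by Lemma~2.2 and (2.1)(iii). It corresponds to $\Q[G]\otimes H$, where $\Q[G]$ has type $(0,0)$ and $G$ acts on the first factor only. The maps
$$H\to\Q[G]\otimes H\to H,\qquad v\mapsto\frac1{|G|}\sum_{g\in G}g\otimes g^{-1}v,\qquad g\otimes v\mapsto gv,$$
are $G$-equivariant morphisms of mixed Hodge structures, and their composition is the identity. So $\WW$ has a direct summand $\VV'$ which is isomorphic to $\VV$ over $\Delta\setminus D$. By (2.1)(ii), $\VV'$ is logarithmic. By (P4) and the uniqueness of Deligne extensions, the isomorphism identifies $\Ac^{p,q}(\VV)$ with $\Ac^{p,q}(\VV')$, and $\Bc^{p,q}(\VV)$ with $\Bc^{p,q}(\VV')$, over the whole of $\Delta$. Hence $\VV$ is logarithmic over $\Delta$, which proves Proposition~1.
\ms\nin
{\bf 2.4.~Proof of Theorem~1.} Put $\M:=i_!\,\varphi_f\Q_{h,Y\setminus X'}$. Remove one open stratum at a time by (P1), and on each stratum replace the complex by the alternating sum of its cohomology objects. Since the inclusion of $S$ in $\Si$ is $\pi_{\St}\circ j_S$, this gives
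$$[\M]=\sum_{S,k}(-1)^k\bigl[(\pi_{\St})_*(j_S)_!\HH_S^k\bigr]\quad\hbox{in}\ K_0(\MHM(\Si)).
\leqno(2.4.1)$$
\sk
By $(b)$, a local monodromy around $D_{\St}$ acts on each $\Hc^k_{S,\la}$ as a scalar. Being quasi-unipotent, it has finite order. In view of $(a)$, Proposition~1 therefore applies to $\HH_S^k$. Moreover $\Gr_F^p\Hc^k_{S,\la}$ is a subquotient of a direct sum of copies of $L_{S,\la}$, and so is itself such a sum, with $h^{k,p}_{S,\la}$ terms. As $T_s$ preserves $F$, we obtain
$$\Hc^q\Gr_F^{p+q}\DR\bigl((j_S)_!\HH^k_S\bigr)\cong\bigoplus_{\la}\bigl(\Lc_{\St,\la}\otimes\Omega^q_{\St}(\log D_{\St})\bigr)^{\oplus h^{k,p}_{S,\la}}.
\leqno(2.4.2)$$
Apply $\DR_y$ to (2.4.1). By (P2), (1.1.1) and (2.4.2), the result is
$$\DR_y[\M]=\sum_{S,p,\la,q}(-1)^q\Bigl(\sum_k(-1)^kh^{k,p}_{S,\la}\Bigr)(\pi_{\St})_*\bigl[\Lc_{\St,\la}\otimes\Omega^q_{\St}(\log D_{\St})\bigr](-y)^{p+q}.$$
Write $(p,\la)=(\lfloor n-\al\rfloor,\e(-\al))$. By (1.4.1) the inner sum equals $(-1)^{n-1}n_{f,S,\al}$. Applying $td_{(1+y)*}$, which commutes with $(\pi_{\St})_*$, we arrive at (0.1). Theorem~1 is proved.

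\end{document}
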